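\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B_\eta}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Csl}{\mathcal C^{\rm sl}}
\newcommand{\Cgl}{\mathcal C^{\rm gl}}
\newcommand{\hCsl}{\widehat{\mathcal C}^{\rm sl}}
\newcommand{\hCgl}{\widehat{\mathcal C}^{\rm gl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal sampling-based calibration of confidence intervals for functionals in constrained inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

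\begin{document}
\maketitle

\begin{abstract}
We study the simulation cost of Berger--Boos confidence intervals for a functional of a constrained parameter observed in $n$-dimensional Gaussian noise. Stanley, Batlle, Patil, Owhadi and Kuusela gave a consistency theorem for sampled versions of these intervals. It needs several regularity assumptions and provides neither a rate nor coverage of the computed interval. We calibrate all parameter values from one pool of simulated data sets. For any forward map, functional and constraint set, the resulting intervals have at least nominal coverage at every budget, and each tested value is decided with a level error of order $N^{-1/2}$, where $N$ is the simulation size. For linear problems with polyhedral constraints, the endpoints converge at this rate for almost every observation, with no further assumption. We also prove that the method is optimal among methods based on likelihood ratio evaluations. The number of evaluations needed for level error $\epsilon$ is $\Theta(\epsilon^{-2})$ for fixed $n\ge3$, and $2^{n/2+o(n)}$ when $\log(1/\epsilon)=o(n)$. The lower bounds already hold for linear problems.
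\end{abstract}

\noindent\textbf{Key words.} uncertainty quantification, frequentist coverage, test inversion, Monte Carlo tests, query complexity

\noindent\textbf{MSC codes.} 62F25, 62F30, 65C05

\section{Introduction}

We observe
\[
y=f(x^*)+\xi,\qquad \xi\sim\N(0,I_n),\qquad x^*\in\X\subseteq\R^p,
\]
where the forward map $f$ and the constraint set $\X$ are known and $f$ need not be injective. A known noise covariance reduces to this case by whitening. Given a functional $\varphi:\X\to\R$, we want a set $\mathcal C(y)$ such that
\begin{equation}\label{eq:cov}
\PP_{x^*}\bigl(\varphi(x^*)\in\mathcal C(y)\bigr)\ge1-\alpha\quad\text{for every }x^*\in\X .
\end{equation}
Inverting the log-likelihood ratio (LLR) test gives such a set. Its critical values depend on the unknown parameter and usually have to be simulated, and each simulated LLR requires constrained optimization. This paper asks how many such evaluations are needed.

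\subsection{Context and related work}

Optimization-based intervals go back to Rust and Burrus \cite{RB} and Stark \cite{Stark}. Batlle et al.\ \cite{Batlle} identified them as inverted LLR tests and showed that the $\chi^2_1$ cutoff can undercover. Several functionals are treated in \cite{Multi}. Stanley et al.\ \cite{Source} maximize the null quantile over a preliminary confidence set, following Berger and Boos \cite{BB}. They estimate the maximum from $M$ random design points, using either $N$ fresh simulations at each point or quantile regression as in \cite{LF2I}.

Their main result \cite[Theorem 4.1]{Source} states that four such constructions converge in probability to the exact Berger--Boos intervals. It assumes a continuous quantile surface, a compact preliminary set without isolated points, and a consistent regressor. The two optimized constructions need further nondegeneracy conditions. The theorem gives no rate, and it does not imply \eqref{eq:cov} for the computed interval (Remark~\ref{rem:examples}).

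Zhao \cite{Zhao} studies finite budgets for black-box simulators that cannot share random numbers. With $d$ nuisance parameters and a Lipschitz-type modulus, calibration that is valid with high probability then has rate $B^{-1/(d+2)}$ in the budget $B$, even for a pivotal statistic. Faster rates are obtained there under curvature assumptions. In our setting the likelihood is known, so simulations can be shared.

Sharing simulations is an established idea. Dufour's maximized Monte Carlo tests \cite{Dufour} are exactly valid, although they recompute the statistic at each parameter value. Harrison \cite{Harrison} and Glazer and Stark \cite{GS} obtain conservative confidence sets from one Monte Carlo sample, and Berns \cite{Berns} reweights pseudo-experiments across parameter values. The coupling we use is rejection sampling from a Poisson process, as in \cite{LEG}; see also the multishift couplings of \cite{Wilson}. Our truncation of the likelihood ratio follows the principle of Chatterjee and Diaconis \cite{CD}.

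\subsection{Our approach and contributions}

We simulate one pool of data sets around $y$ and thin it to an exact null sample for each candidate parameter. The computed sets satisfy \eqref{eq:cov} at every budget (Lemma~\ref{lem:cov}), by an adaptation of the classical rank argument. The new results are the following.

\begin{enumerate}
\item \emph{Finite-sample accuracy.} The estimated cutoffs lie between the exact quantiles at levels $\epsilon$ above and below the target, with $\epsilon$ of order $N^{-1/2}$ in every dimension. For each tested value this needs no assumption on $f$, $\varphi$ or $\X$. For linear problems it holds for all values at once (Theorem~\ref{thm:acc}).
\item \emph{Optimality.} The dependence $\epsilon^{-2}$ and the growth $2^{n/2}$ of the cost cannot be improved, even by adaptive methods on linear problems (Theorem~\ref{thm:opt}).
\item \emph{Endpoints.} For linear problems, the endpoints converge at rate $N^{-1/2}$ for almost every $y$, with none of the hypotheses of \cite{Source} (Theorem~\ref{thm:rate}). For continuous nonlinear problems, the first two of those hypotheses give convergence for every $y$ (Theorem~\ref{thm:nonlin}). We also remove the nondegeneracy conditions from the original four constructions in the linear case, and find the sharp relation between $M$ and $N$ (Theorem~\ref{thm:design}).
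\end{enumerate}

Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:method} gives the construction, and Section~\ref{sec:theory} states the theorems. Section~\ref{sec:impl} discusses implementation and Section~\ref{sec:concl} lists what remains open. The proofs are in the appendices.

\section{Statistical preliminaries}\label{sec:prelim}

Let $\Phi_\mu=\{x:\varphi(x)=\mu\}$, $S=f(\X)$ and $S_\mu=f(\X\cap\Phi_\mu)$. For $\mu\in\varphi(\X)$, the LLR statistic for the hypothesis $\varphi(x^*)=\mu$ at a data vector $z$ is
\[
\lambda(\mu,z)=\dist(z,S_\mu)^2-\dist(z,S)^2\ge0 .
\]
It is continuous in $z$. We call $\lambda(\cdot,z)$ the \emph{profile} at $z$. We write $|\cdot|$ for the Euclidean norm and $\Psi$ for the standard normal distribution function.

For continuous $g:\R^n\to\R$ and $0<u<1$, let $Q_{\theta,g}(u)=\inf\{t:\PP(g(\theta+\xi)\le t)\ge u\}$. We write $Q_{\theta,\mu}$ when $g=\lambda(\mu,\cdot)$, and $Q_x=Q_{f(x),\varphi(x)}$. The law of $g(\theta+\xi)$ has an interval as its support, so its quantile function is continuous. This gives two facts.
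\begin{itemize}
\item[(F1)] $Q_{\theta,g}(u)$ is jointly continuous in $(\theta,g,u)$ under locally uniform convergence of $g$.
\item[(F2)] If $t$ is a value of $g$, then $t\le Q_{\theta,g}(1-\gamma)$ if and only if $\PP(g(\theta+\xi)\ge t)\ge\gamma$.
\end{itemize}

A problem is \emph{linear} if $f(x)=Kx$, $\varphi(x)=h^\top x$ and $\X$ is a polyhedron. We assume nothing about the rank of $K$ or the boundedness of $\X$. For such problems $\lambda(\cdot,z)$ is convex. The minimizer of a strictly convex quadratic program is a continuous piecewise affine function of its linear term and right-hand side, with finitely many polyhedral pieces \cite{Bemporad}. This gives a third fact.
\begin{itemize}
\item[(F3)] In a linear problem, the projections $a(\mu,z)$ of $z$ onto $S_\mu$ and $b(z)$ of $z$ onto $S$ are continuous and piecewise affine on $\varphi(\X)\times\R^n$. By (F1), $Q_x(u)$ is therefore continuous in $(x,u)$.
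\end{itemize}

\section{Interval construction methodology}\label{sec:method}

\subsection{Global and sliced confidence sets}

Fix $\eta\in(0,\alpha)$ and let $r^2=\chi^2_{n,\eta}$ be the upper $\eta$-quantile of $\chi^2_n$. The Berger--Boos set is $\B=\{x\in\X:|y-f(x)|\le r\}$. For $0<\gamma<1$, the sliced and global sets of \cite{Source} are
\begin{equation}\label{eq:sets}
\begin{aligned}
\Csl_\gamma&=\Bigl\{\mu\in\varphi(\B):\lambda(\mu,y)\le\sup_{x\in\B\cap\Phi_\mu}Q_x(1-\gamma)\Bigr\},\\
\Cgl_\gamma&=\Bigl\{\mu\in\varphi(\B):\lambda(\mu,y)\le\bar q_\gamma\Bigr\},\qquad \bar q_\gamma=\sup_{x\in\B}Q_x(1-\gamma).
\end{aligned}
\end{equation}
Both shrink as $\gamma$ increases, and both satisfy \eqref{eq:cov} when $\gamma\le\alpha-\eta$. We restrict the global set to $\varphi(\B)$, as the convergence proofs in \cite{Source} do. The \emph{endpoints} of a set are its infimum and supremum.

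\subsection{Calibration from a shared pool}

Let $L_\theta$ be the ratio of the density of $\N(\theta,I_n)$ to that of $\N(y,2I_n)$:
\begin{equation}\label{eq:L}
\log L_\theta(z)=\tfrac n2\log2+\tfrac14|z-y|^2-\tfrac12|z-\theta|^2 .
\end{equation}
Since $|z-y|^2\le2|z-\theta|^2+2|\theta-y|^2$, we have $L_\theta\le W:=2^{n/2}e^{r^2/2}$ whenever $|\theta-y|\le r$.

\begin{algo}[Shared-pool calibration]\label{alg}
The inputs are $\gamma$, $N>0$ and $W'\in(0,W]$.
\begin{enumerate}
\item Draw a Poisson$(NW)$ number of independent points $(z_i,w_i)$ from $\N(y,2I_n)\otimes\mathrm{Unif}(0,W)$.
\item If $w_i\le W'$, evaluate the profile $\lambda_i=\lambda(\cdot,z_i)$. Otherwise set $\lambda_i\equiv+\infty$.
\item For $x\in\B$, call point $i$ \emph{assigned} to $x$ if $w_i\le L_{f(x)}(z_i)$, and let $N_x$ be the number of assigned points. Let $\hat q_x$ be the $\lceil(1-\gamma)(N_x+1)\rceil$-th smallest of their values $\lambda_i(\varphi(x))$, or $+\infty$ if this rank exceeds $N_x$.
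\item Return the sets $\hCsl$ and $\hCgl$ obtained from \eqref{eq:sets} with $\hat q_x$ in place of $Q_x(1-\gamma)$.
\end{enumerate}
\end{algo}

The expected number of evaluations is $NW'$, however many parameter values are examined. Testing one value $\mu$ for membership in $\hCsl$ uses only the scalars $\lambda(\mu,z_i)$.

\begin{lemma}[Coverage at every budget]\label{lem:cov}
For every $f,\varphi,\X$, every $N$ and $W'$, and every $\gamma\le\alpha-\eta$, the sets $\hCsl\subseteq\hCgl$ satisfy \eqref{eq:cov}. The probability is over the data and the simulation.
\end{lemma}

\section{Theoretical justification}\label{sec:theory}

In this section $y$ is fixed, $\B\ne\emptyset$, and probabilities refer to the simulation. The letters $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Accuracy and optimal cost}

For $\M\subseteq\varphi(\X)$, let $v(\M)$ be the Vapnik--Chervonenkis (VC) dimension of the class of sets $\{z:\lambda(\mu,z)\le t\}$ with $\mu\in\M$ and $t\in\R$. Put $\ell=\log(8/\epsilon)$ and
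\[
W_\epsilon=\min\Bigl\{W,\ 2^{n/2}\exp\Bigl(\tfrac14(r^2-n)+\tfrac12\sqrt{n\ell}+r\sqrt{\ell/2}\Bigr)\Bigr\}.
\]

\begin{theorem}[Finite-sample accuracy]\label{thm:acc}
There is a constant $C=C(\eta)$ such that the following holds for every $f,\varphi,\X$ and $y$. Let $0<\epsilon<\min\{\gamma,1-\gamma\}$ and $0<\delta<1$. Suppose that $v(\M)\le v$, that $W'\ge W_\epsilon$, and that
\begin{equation}\label{eq:N}
N\ge C\epsilon^{-2}\{n(n+v)+\log(2/\delta)\}.
\end{equation}
Then, with probability at least $1-\delta$,
\begin{equation}\label{eq:qsand}
Q_x(1-\gamma-\epsilon)\le\hat q_x\le Q_x(1-\gamma+\epsilon)\quad\text{for all }x\in\B\text{ with }\varphi(x)\in\M .
\end{equation}
Moreover, $W_\epsilon\le2^{n/2}\exp(C\sqrt{n\min\{n,\ell\}})$. Each of the following conclusions holds with probability at least $1-\delta$.
\begin{enumerate}
\item[(i)] For any problem and any given $\mu$, with $v=1$ in \eqref{eq:N},
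\[
\mu\in\Csl_{\gamma+\epsilon}\ \Longrightarrow\ \mu\in\hCsl\ \Longrightarrow\ \mu\in\Csl_{\gamma-\epsilon}.
\]
\item[(ii)] If $v\ge v(\varphi(\X))$, then
\[
\Csl_{\gamma+\epsilon}\subseteq\hCsl\subseteq\Csl_{\gamma-\epsilon},\qquad \Cgl_{\gamma+\epsilon}\subseteq\hCgl\subseteq\Cgl_{\gamma-\epsilon}.
\]
For a linear problem with $m$ inequality constraints, $v(\varphi(\X))\le C(m+1)$.
\item[(iii)] For a linear problem, the inclusions for $\hCgl$ hold with $v=1$ in \eqref{eq:N}, whatever the value of $m$.
\end{enumerate}
\end{theorem}

To state the lower bound, consider any randomized method that is given $y$, the whole set $\B$, and the maps $f$ and $\varphi$ on $\B$. It may adaptively \emph{query} points $z\in\R^n$, and each query returns the entire profile $\lambda(\cdot,z)$. This model includes Algorithm~\ref{alg}. It also includes both algorithms of \cite{Source}, with any sampler of $\B$ and any regressor.

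Call a method \emph{$\epsilon$-accurate} at a given $\mu$ if, with probability at least $3/4$, it accepts $\mu$ when $\mu\in\Csl_{\gamma+\epsilon}$ and rejects $\mu$ when $\mu\notin\Csl_{\gamma-\epsilon}$. Let $\operatorname{Cost}(n,\epsilon)$ be the smallest worst-case expected number of queries among methods that are $\epsilon$-accurate for all linear problems with $n$ observations, all $y$ and all $\mu$.

\begin{theorem}[Optimal cost]\label{thm:opt}
Let $0<\eta\le\gamma<1/2$. There is a constant $C=C(\gamma,\eta)$ such that, for all $n\ge3$ and $0<\epsilon\le\gamma/200$,
\[
2^{n/2}e^{-C\sqrt n}\,\epsilon^{-2}\ \le\ \operatorname{Cost}(n,\epsilon)\ \le\ 2^{n/2}e^{C\sqrt{n\min\{n,\log(1/\epsilon)\}}}\,\epsilon^{-2}.
\]
The same bounds hold with the global set in place of the sliced set. For the sliced set, they also hold when all nonlinear problems are admitted. Algorithm~\ref{alg} attains the upper bounds.
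\end{theorem}

Thus the cost is $\Theta(\epsilon^{-2})$ in each fixed dimension, and $2^{n/2+o(n)}$ when $\log(1/\epsilon)=o(n)$. The exponent $n/2$ is the capacity, in bits, of $n$ uses of a Gaussian channel at signal-to-noise ratio $r^2/n\approx1$. The lower bound also applies to endpoints. In its proof, the smallest interval containing the sliced set is either $\{1\}$ or $[0,1]$, and the method must determine which.

\subsection{Convergence of the endpoints}

\begin{theorem}[Rate for linear problems]\label{thm:rate}
Fix a linear problem and $\gamma\in(0,1)$, and take $W'=W$. For Lebesgue-almost every $y$ with $\B\ne\emptyset$, the endpoints of $\hCsl$ and $\hCgl$ differ from those of $\Csl_\gamma$ and $\Cgl_\gamma$ by $O_{\PP}(N^{-1/2})$ as $N\to\infty$. Infinite endpoints are reproduced exactly. For the global set, the conclusion holds for every such $y$.
\end{theorem}

The implied constant depends on the problem, $\gamma$, $\eta$ and $y$. The proof shows that, for almost every $y$, the exact endpoints move by $O(\epsilon)$ when the level moves by $\epsilon$. The nondegeneracy that is assumed in \cite{Source} is therefore not needed as a hypothesis.

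For nonlinear problems, a vanishing shift of the level gives convergence at every observation. The shift is conservative, so Lemma~\ref{lem:cov} still applies.

\begin{theorem}[Nonlinear problems]\label{thm:nonlin}
Suppose that $f$ and $\varphi$ are continuous, $\B$ is compact, and $x\mapsto Q_x(1-\gamma)$ is continuous on $\B$. Run Algorithm~\ref{alg} with $W'=W$ at level $\gamma-N^{-1/3}$. Then $\hCsl\to\Csl_\gamma$ and $\hCgl\to\Cgl_\gamma$ in Hausdorff distance, in probability.
\end{theorem}

Finally, we return to the four constructions of \cite{Source}. They use design points $x_k\in\B$ with estimated cutoffs $q^k$, and report the extreme accepted values.
\begin{itemize}
\item The Sliced Inverted construction accepts $\varphi(x_k)$ if $\lambda(\varphi(x_k),y)\le q^k$. The Global Inverted construction uses the cutoff $\max_jq^j$ instead.
\item The Global Optimized construction accepts any $\mu\in\varphi(\B)$ with $\lambda(\mu,y)\le\max_jq^j$. The Sliced Optimized construction restricts this maximum to the design value nearest to $\mu$ and its $T$ predecessors in sorted order.
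\end{itemize}

\begin{theorem}[Finite designs]\label{thm:design}
Fix a linear problem and $\gamma\in(0,1)$. For almost every $y$ such that $\B$ is nonempty and compact, the following holds. Let $x_1,\dots,x_M$ be independent and uniform on $\B$, and add a maximum likelihood point $x_0$. Suppose that $M\to\infty$, $T=o(M)$, $q^k\ge0$, and
\begin{equation}\label{eq:unif}
\max_k|q^k-Q_{x_k}(1-\gamma)|\to0\quad\text{in probability}.
\end{equation}
Then the endpoints of all four constructions converge in probability to those of the corresponding sets in \eqref{eq:sets}.

Condition \eqref{eq:unif} holds for $q^k=\hat q_{x_k}$ with $W'=W$ whenever $N,M\to\infty$. With $N$ independent simulations at each design point, it holds if $\log M=o(N)$. In that case consistency can fail for every sequence with $\log M\ne o(N)$.
\end{theorem}

\begin{remark}\label{rem:examples}
The point $x_0$ cannot be omitted. Take $\X=\R_+^2$, $f(x)=x_1+x_2$, $\varphi(x)=x_1$, $\eta<\gamma<1/2$ and $-r<y<\Psi^{-1}(\gamma)$. For $\mu>0$, the function $\lambda(\mu,\cdot)$ is strictly decreasing until it vanishes. A point $x$ with $\varphi(x)>0$ is therefore accepted only if $y\ge f(x)+\Psi^{-1}(\gamma)$, which is impossible. So $\Csl_\gamma=\{0\}$, while the Sliced Inverted interval without $x_0$ is empty even with exact cutoffs. This example and the growth condition on $M$ are corrections to the statement of \cite[Theorem 4.1]{Source}.

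Consistency also does not give coverage. Take $\X=\R^n_+$, $f(x)=x$, $\varphi(x)=\sum_ix_i$ and $x^*=0$. Uniform design points have positive functional values almost surely, so the inverted intervals of \cite{Source} have coverage zero at every budget. At $y=0$, their lower endpoint has error of order at least $M^{-1/n}$.
\end{remark}

\section{Implementation methodology}\label{sec:impl}

Our bounds count LLR evaluations. They do not count the generation of the pool or the search over $x$ in step 4. That search requires no further evaluations, but we do not claim that it is fast.

It can be made finite without losing coverage. Cover the ball $\{|\theta-y|\le r\}$ by finitely many cells $\Theta_j$ inside it. Let $N_j^+$ count the points with $w_i\le\sup_{\theta\in\Theta_j}L_\theta(z_i)$. Among the points with $w_i\le\inf_{\theta\in\Theta_j}L_\theta(z_i)$, take the $\lceil(1-\gamma)(N_j^++1)\rceil$-th smallest value of $\lambda_i(\mu)$, or $+\infty$ if there is none. This cutoff is at least $\hat q_x$ for every $x\in\B\cap\Phi_\mu$ with $f(x)\in\Theta_j$, so Lemma~\ref{lem:cov} continues to hold.

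A point assigned to no $x\in\B$ need not be evaluated. The expected cost is therefore also at most
\[
N(2\pi)^{-n/2}\int_{\R^n}\exp\bigl(-\tfrac12\dist(z,f(\B))^2\bigr)\,dz .
\]
This integral involves only the image $f(\B)$, and it is small when the forward map or the constraints make that image thin.

\section{Conclusion and future work}\label{sec:concl}

One shared pool gives Berger--Boos intervals with finite-sample coverage and a root-$N$ level error, at a cost that is optimal in the two regimes above. Three questions remain open. First, the bounds in Theorem~\ref{thm:opt} differ by a factor $e^{O(n)}$ when $\log(1/\epsilon)$ is of order $n$ or larger. Second, the whole sliced set costs an extra factor involving $v$, which we have not shown to be necessary. Third, the hard problems in the lower bound have very many constraints. The bound does not exclude cheaper methods that exploit an explicit description of a simple polyhedron.

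\begin{thebibliography}{99}\small
\bibitem{Batlle} P.~Batlle, P.~Patil, M.~Stanley, H.~Owhadi, and M.~Kuusela, \emph{Optimization-based frequentist confidence intervals for functionals in constrained inverse problems: Resolving the Burrus conjecture}, arXiv:2310.02461.
\bibitem{Multi} P.~Batlle, P.~Patil, M.~Stanley, J.~Ruiz Lupon, H.~Owhadi, and M.~Kuusela, \emph{Simultaneous frequentist calibration of confidence regions for multiple functionals in constrained inverse problems}, arXiv:2510.11708.
\bibitem{Bemporad} A.~Bemporad, M.~Morari, V.~Dua, and E.~N.~Pistikopoulos, \emph{The explicit linear quadratic regulator for constrained systems}, Automatica, 38 (2002).
\bibitem{BB} R.~L.~Berger and D.~D.~Boos, \emph{P values maximized over a confidence set for the nuisance parameter}, J. Amer. Statist. Assoc., 89 (1994).
\bibitem{Berns} L.~Berns, \emph{An importance sampling method for Feldman--Cousins confidence intervals}, arXiv:2303.11290.
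\bibitem{Borell} C.~Borell, \emph{The Brunn--Minkowski inequality in Gauss space}, Invent. Math., 30 (1975).
\bibitem{CD} S.~Chatterjee and P.~Diaconis, \emph{The sample size required in importance sampling}, Ann. Appl. Probab., 28 (2018).
\bibitem{LF2I} N.~Dalmasso, L.~Masserano, D.~Zhao, R.~Izbicki, and A.~B.~Lee, \emph{Likelihood-free frequentist inference}, Electron. J. Stat., 18 (2024).
\bibitem{Dufour} J.-M.~Dufour, \emph{Monte Carlo tests with nuisance parameters}, J. Econometrics, 133 (2006).
\bibitem{GS} A.~K.~Glazer and P.~B.~Stark, \emph{Fast conservative Monte Carlo confidence sets}, arXiv:2405.05238.
\bibitem{HPS} S.~Har-Peled and M.~Sharir, \emph{Relative $(p,\varepsilon)$-approximations in geometry}, Discrete Comput. Geom., 45 (2011).
\bibitem{Harrison} M.~T.~Harrison, \emph{Conservative hypothesis tests and confidence intervals using importance sampling}, Biometrika, 99 (2012).
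\bibitem{LM} B.~Laurent and P.~Massart, \emph{Adaptive estimation of a quadratic functional by model selection}, Ann. Statist., 28 (2000).
\bibitem{LEG} C.~T.~Li and A.~El Gamal, \emph{Strong functional representation lemma and applications to coding theorems}, IEEE Trans. Inform. Theory, 64 (2018).
\bibitem{LLS} Y.~Li, P.~M.~Long, and A.~Srinivasan, \emph{Improved bounds on the sample complexity of learning}, J. Comput. System Sci., 62 (2001).
\bibitem{RB} B.~W.~Rust and W.~R.~Burrus, \emph{Mathematical Programming and the Numerical Solution of Linear Equations}, Elsevier, 1972.
\bibitem{Source} M.~Stanley, P.~Batlle, P.~Patil, H.~Owhadi, and M.~Kuusela, \emph{Confidence intervals for functionals in constrained inverse problems via data-adaptive sampling-based calibration}, arXiv:2502.02674.
\bibitem{Stark} P.~B.~Stark, \emph{Inference in infinite-dimensional inverse problems: Discretization and duality}, J. Geophys. Res., 97 (1992).
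\bibitem{Wilson} D.~B.~Wilson, \emph{Layered multishift coupling for use in perfect sampling algorithms}, Fields Inst. Commun., 26 (2000).
\bibitem{Zhao} R.~Zhao, \emph{Naive and honest critical values for simulation-based tests with nuisance parameters}, arXiv:2612.03703.
\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{lem:cov}}

Let $\theta^*=f(x^*)$ and $\mu^*=\varphi(x^*)$. Condition on any $y$ with $x^*\in\B$. Since $L_{\theta^*}\le W$, the points $z_i$ assigned to $x^*$ form a Poisson process with intensity measure $N\cdot\N(\theta^*,I_n)$. This law does not depend on $y$. On the event $x^*\in\B$ we may therefore identify these points with a process $\Pi$ of that law which is independent of $y$.

Given that $\Pi$ has $k$ points, these points and $y$ are independent and identically distributed. So $\lambda(\mu^*,y)$ strictly exceeds the $\lceil(1-\gamma)(k+1)\rceil$-th smallest value of $\lambda(\mu^*,\cdot)$ on $\Pi$ with probability at most $\gamma$. Replacing values by $+\infty$ only increases that order statistic. Hence, outside an event of probability at most $\eta+\gamma$, we have $x^*\in\B$ and $\lambda(\mu^*,y)\le\hat q_{x^*}$. This gives $\mu^*\in\hCsl$. \qed

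\section{Proof of Theorem \ref{thm:acc}}\label{app:acc}

We use the following result of Li, Long and Srinivasan \cite{LLS}, in the form given in \cite[Section 2]{HPS}. Suppose that a class of sets has VC dimension at most $d$ and that each set has probability at most $\pi$. Take an independent sample of size at least
\[
C_0\,\pi^{-1}\epsilon^{-2}\{d\log(e/\pi)+\log(1/\delta)\},
\]
where $C_0$ is an absolute constant. Then, with probability at least $1-\delta$, every empirical probability is within $\epsilon\pi$ of the true one.

Let $\nu$ be the product of $\N(y,2I_n)$ and Lebesgue measure on $(0,W)$. For $|\theta-y|\le r$, put $H_\theta=\{(z,w):w\le L_\theta(z)\}$. Then $\nu(H_\theta)=1$, and the $z$-marginal of $\nu$ on $H_\theta$ is $\N(\theta,I_n)$.

\paragraph{Step 1: the unevaluated mass.}
By \eqref{eq:L},
\[
\log L_\theta(\theta+\xi)=\tfrac n2\log2+\tfrac14\bigl(|\theta-y|^2-|\xi|^2\bigr)+\tfrac12\ip{\theta-y}{\xi}.
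\]
The events $|\xi|^2<n-2\sqrt{n\ell}$ and $\ip{\theta-y}{\xi}>r\sqrt{2\ell}$ each have probability at most $e^{-\ell}$, the first by \cite[Lemma 1]{LM}. Therefore
\begin{equation}\label{eq:miss}
\nu(H_\theta\cap\{w>W'\})\le\PP(L_\theta(\theta+\xi)>W_\epsilon)\le\epsilon/4 .
\end{equation}
The same lemma gives $r^2\le n+2\sqrt{n\log(1/\eta)}+2\log(1/\eta)$. This yields $\log W\le Cn$ and the stated bound on $W_\epsilon$.

\paragraph{Step 2: uniform counts.}
Consider the sets $H_\theta$ and
\[
H_{\theta,\mu,t}=H_\theta\cap\{w\le W'\}\cap\{\lambda(\mu,z)\le t\},\qquad |\theta-y|\le r,\ \mu\in\M,\ t\in\R .
\]
Membership in $H_\theta$ is the condition $\ip z\theta-|\theta|^2/2+G(z,w)\ge0$ for a fixed function $G$. These sets therefore have VC dimension at most $n+2$. By Sauer's lemma, the whole class has VC dimension at most $C(n+v)$. Each member has probability at most $1/W$ under $\nu/W$.

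Let $N_{\rm tot}$ be the size of the pool. It is at least $NW/2$, except with probability at most $e^{-NW/8}\le\delta/2$. Let $\hat\nu$ put mass $\Delta=W/N_{\rm tot}$ on each point. Condition on $N_{\rm tot}$ and apply the cited result with $\pi=1/W$. By \eqref{eq:N}, with probability at least $1-\delta$,
\begin{equation}\label{eq:counts}
\Delta\le\epsilon/8,\qquad |\hat\nu(H)-\nu(H)|\le\epsilon/4\quad\text{for every $H$ in the class}.
\end{equation}
No measurability assumption on $\M$ is needed. It suffices to treat a countable subset whose functions $\lambda(\mu,\cdot)$ are dense for locally uniform convergence. The quantile inequalities proved next then extend to $\M$ by (F1).

\paragraph{Step 3: quantiles.}
Assume \eqref{eq:counts}, fix $\theta$ and $\mu$, and write $u=1-\gamma$. Let $k$ be the rank used in Algorithm~\ref{alg} for the points of $H_\theta$, and let $\hat q$ be the resulting order statistic. Since $|\hat\nu(H_\theta)-1|\le\epsilon/4$,
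\[
u-\epsilon/4\le\Delta k\le u+\epsilon/4+2\Delta\le u+\epsilon/2 .
\]
If $t\ge Q_{\theta,\mu}(u+\epsilon)$, then \eqref{eq:miss} and \eqref{eq:counts} give $\hat\nu(H_{\theta,\mu,t})\ge u+\epsilon/2\ge\Delta k$. Hence $\hat q\le t$. If $t<Q_{\theta,\mu}(u-\epsilon)$, then $\hat\nu(H_{\theta,\mu,t})<u-3\epsilon/4<\Delta k$. Hence $\hat q>t$. This proves \eqref{eq:qsand}.

Taking suprema gives the inclusions in (ii). It also gives (i), because the sublevel sets of one function are nested and so $v(\{\mu\})\le1$.

\paragraph{Step 4: linear problems.}
Fix $z$. For a subset $J$ of the $m$ constraints, minimize $|z-Kx|^2$ subject to $h^\top x=\mu$ and equality in the constraints of $J$. Wherever this is feasible, its value agrees with one polynomial in $\mu$ of degree at most two. At each $\mu\in\varphi(\X)$, $\dist(z,S_\mu)^2$ equals one of these $2^m$ polynomials, namely the one for the active set of a minimizer.

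The profiles at $k$ points are thus selected from at most $k2^m$ polynomials. Distinct polynomials among these cross at no more than $k^24^m$ values in total. Between consecutive crossings, each continuous profile follows one polynomial, and the order of the profiles is fixed. So the sets $\{\lambda(\mu,\cdot)\le t\}$ cut out at most $(k+1)(2k^24^m+5)$ subsets of the $k$ points. This proves $v(\varphi(\X))\le C(m+1)$.

For (iii), put $t_+=\bar q_{\gamma-\epsilon}$. It is finite because $\lambda(\varphi(x),f(x)+\xi)\le|\xi|^2$. By convexity, $\{\mu:\lambda(\mu,z)\le t_+\}$ is an interval for each $z$. The sets $\{\lambda(\mu,\cdot)\le t_+\}$ therefore cut out at most $4k+1$ subsets of any $k$ points, and have VC dimension at most four. Steps 2 and 3, applied at this single threshold, give $\sup_x\hat q_x\le t_+$ with probability at least $1-\delta/2$.

For each $t<\bar q_{\gamma+\epsilon}$, choose $x\in\B$ with $Q_x(1-\gamma-\epsilon)>t$. The singleton case of \eqref{eq:qsand} gives $\PP(\sup_x\hat q_x>t)\ge1-\delta/2$. Letting $t\uparrow\bar q_{\gamma+\epsilon}$ completes the proof. \qed

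\section{Proof of Theorem \ref{thm:opt}}

The upper bounds follow from Theorem~\ref{thm:acc}(i) and (iii), with $W'=W_\epsilon$ and $\delta=1/4$. For the lower bound, we hide random bits in small perturbations of the constraints outside $\B$. Each query reveals at most one bit.

Take $y=0$ and $d=n-1\ge2$, and write $z=(z_1,z')\in\R\times\R^d$. Define $s>0$ by $\Psi(-s)=\gamma/2$, and put $\rho^2=r^2-s^2$. Since $\eta\le\gamma<1/2$, we have $\rho^2>0$ and $\rho^2\ge n-1-s^2$.

\paragraph{Step 1: a small cap.}
Let $u$ be a unit vector in $\R^d$ and $Z'\sim\N(\rho u,I_d)$. Then $m_0:=\PP(|Z'|>\rho)\ge1/2$. By Chebyshev's inequality, with probability at least $3/4$ we have $\ip{Z'}u\ge\rho-3$, and the component of $Z'$ orthogonal to $u$ has squared norm at most $d+4\sqrt d$.

For large $n$, the direction of $Z'$ then lies in a cap $\mathcal K_u$ about $u$ of angular radius $\vartheta<\pi/2$, where $\sin^2\vartheta\le1/2+C/\sqrt n$. The normalized measure $\sigma$ of this cap is at most $(\sin\vartheta)^{d-1}$. For the finitely many remaining $n$, let $\mathcal K_u$ be the whole sphere. In all cases,
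\begin{equation}\label{eq:cap}
\sigma\le2^{-n/2}e^{C\sqrt n},\qquad \PP\bigl(|Z'|>\rho,\ Z'/|Z'|\in\mathcal K_u\bigr)\ge1/4 .
\end{equation}

\paragraph{Step 2: priors on the bits.}
Partition the unit sphere of $\R^d$ into finitely many cells of small diameter, with nonempty interiors and null boundaries. Give cell $j$ a bit $\omega_j$, and call it \emph{active} if $\omega_j=1$. Let $R_\omega$ be the set of $z'$ with $|z'|>\rho$ whose direction lies in an active cell. Define
\[
F_\omega(\theta')=\gamma/2+(1-\gamma/2)\,\PP(\theta'+\xi'\in R_\omega).
\]
Let $\pi_0$ solve $\gamma/2+(1-\gamma/2)\pi_0m_0=\gamma-3\epsilon$. Then $\gamma/4\le\pi_0\le2/3$.

Under the prior $P_0$, the bits are independent Bernoulli$(\pi_0)$. Under $P_u$, the parameter is raised to $\pi_0+32\epsilon\le3/4$ on the cells that meet $\mathcal K_u$. The probability $\PP(|\theta'+\xi'|>\rho)$ increases with $|\theta'|$. Together with \eqref{eq:cap}, this gives
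\[
E_0F_\omega(\theta')\le\gamma-3\epsilon\quad(|\theta'|\le\rho),\qquad E_uF_\omega(\rho u)\ge\gamma+3\epsilon .
\]
Under any of these priors, the variance of $F_\omega(\theta')$ is at most the largest probability that the direction of $\theta'+\xi'$ lies in one cell. This tends to zero with the mesh, uniformly on $|\theta'|\le\rho$. Also, $F_\omega$ is $1$-Lipschitz. Chebyshev's inequality on a finite net shows that, for a fine enough partition and every $u$,
\begin{equation}\label{eq:priors}
P_0\Bigl(\sup_{|\theta'|\le\rho}F_\omega(\theta')\le\gamma-2\epsilon\Bigr)\ge0.99,\qquad P_u\bigl(F_\omega(\rho u)\ge\gamma+2\epsilon\bigr)\ge0.99 .
\end{equation}
We also take the partition so fine that, for uniform $u$, each cell meets $\mathcal K_u$ with probability at most $2\sigma$.

\paragraph{Step 3: the linear problems.}
Choose a compact \emph{core} in the interior of each cell, omitting only a small total measure. Next choose a small $\kappa\in(0,\rho)$ and put $\zeta=\arccos(1-\kappa/\rho)$. We require each core to be at angular distance more than $2\zeta$ from the complement of its cell. Finally choose a small $\tau>0$ with $2s\tau+\tau^2\le\kappa^2/4$.

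Let $D\subset\R^d$ be a polytope that contains the centered ball of radius $\rho$ and lies in that of radius $\rho+\kappa/4$. Let $V_j$ be a finite $\kappa/4$-net of core $j$ scaled to radius $\rho+\kappa$. Define
\[
D_\omega=\operatorname{conv}\Bigl(D\cup\bigcup_{\omega_j=1}V_j\Bigr),\qquad D_{\omega,\mu}=(1-\mu)D+\mu D_\omega,
\]
\[
\X_\omega=\{(\theta,\mu):0\le\mu\le1,\ \theta_1\ge s+(1-\mu)\tau,\ \theta'\in D_{\omega,\mu}\}\subset\R^{n+1}.
\]
Take $f(\theta,\mu)=\theta$ and $\varphi(\theta,\mu)=\mu$. The constraint on $(\theta',\mu)$ describes the convex hull of $D\times\{0\}$ and $D_\omega\times\{1\}$. So $\X_\omega$ is a polyhedron and the problem is linear.

If $|\theta|\le r$ and $\theta_1\ge s$, then $|\theta'|\le\rho$. Hence $\B$ is compact and does not depend on $\omega$. The slices $S_\mu$ increase with $\mu$, so $\lambda(\mu,z)=A_\mu(z_1)+B_\mu(z')$, where
\[
A_\mu(z_1)=(s+(1-\mu)\tau-z_1)_+^2-(s-z_1)_+^2,\qquad B_\mu(z')=\dist(z',D_{\omega,\mu})^2-\dist(z',D_\omega)^2 .
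\]
Both terms are nonnegative.

\paragraph{Step 4: a query reveals one bit.}
If $|z'|\le\rho$, then $B_\mu(z')=0$. Otherwise, write
\[
\dist(z',D_{\omega,\mu})=\Bigl(\max_{|e|=1}\{\ip{z'}e-h_\mu(e)\}\Bigr)_+,
\]
where $h_\mu=(1-\mu)h_D+\mu h_{D_\omega}$ is the support function. Since $\rho\le h_\mu\le\rho+\kappa$, every maximizer is within angle $\zeta$ of $z'$. A point of $V_i$ can affect $h_\mu(e)$ only if its inner product with $e$ exceeds $\rho$, and hence only if it is within angle $\zeta$ of $e$.

The profile at $z$ therefore depends on $\omega$ only through the bit of the cell containing $z'/|z'|$. Moreover, $B_\mu(z')=0$ for $z'\notin R_\omega$.

\paragraph{Step 5: the exact sets.}
For $\mu<1$, the function $A_\mu$ is nonincreasing and is strictly decreasing near zero, and $\lambda(\mu,0)=A_\mu(0)>0$. Consequently
\[
\{z_1\le0\}\subseteq\{z:\lambda(\mu,z)\ge\lambda(\mu,0)\}\subseteq\{z_1\le0\}\cup\{z'\in R_\omega\}.
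\]
For $(\theta,\mu)\in\B$, the last set has $\N(\theta,I_n)$-probability at most $F_\omega(\theta')$, because $\theta_1\ge s$. On the first event in \eqref{eq:priors}, (F2) then gives
\[
Q_x(1-\gamma+\epsilon)<\lambda(\mu,0)\le\lambda(0,0)\quad\text{for all }x=(\theta,\mu)\in\B\text{ with }\mu<1 .
\]
At $\mu=1$ the quantile is zero. The suprema in \eqref{eq:sets} are attained, by (F3). So $\Csl_{\gamma-\epsilon}=\{1\}$ and $0\notin\Cgl_{\gamma-\epsilon}$.

Now suppose that $|z'|\ge\rho+\kappa$ and that its direction lies in an active core. Then
\[
\dist(z',D)\ge|z'|-\rho-\kappa/4,\qquad \dist(z',D_\omega)\le|z'|-\rho-3\kappa/4 .
\]
Hence $B_0(z')\ge\kappa^2/4\ge\lambda(0,0)$. The set $\{\lambda(0,\cdot)\ge\lambda(0,0)\}$ thus contains $\{z_1\le0\}$ and all $z$ with such a $z'$.

Take $\theta=(s+\tau,(r^2-(s+\tau)^2)^{1/2}u)$, so that $(\theta,0)\in\B$. If the omitted measure, $\kappa$ and $\tau$ are small enough, this set has $\N(\theta,I_n)$-probability at least $F_\omega(\rho u)-\epsilon$. The bound is uniform in $\omega$ and $u$. On the second event in \eqref{eq:priors}, (F2) gives $0\in\Csl_{\gamma+\epsilon}\subseteq\Cgl_{\gamma+\epsilon}$.

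\paragraph{Step 6: information.}
A method that is $\epsilon$-accurate for either set accepts $\mu=0$ with probability at most $0.26$ under $P_0$, and at least $0.74$ under each $P_u$. Give the method the relevant bit at every query. By Pinsker's inequality, the Kullback--Leibler divergence from its transcript under $P_0$ to its transcript under $P_u$ is at least $0.4$. By the chain rule, this divergence is at most
\[
C\epsilon^2\sum_{j:\ \text{cell $j$ meets }\mathcal K_u}P_0(\text{bit $j$ is revealed}).
\]
Averaging over uniform $u$ gives $0.4\le2C\epsilon^2\sigma\,E_0[\text{number of queries}]$. Some $\omega$ therefore requires at least $c/(\sigma\epsilon^2)$ queries in expectation. The bound follows from \eqref{eq:cap}. \qed

\section{Proof of Theorem \ref{thm:rate}}

Apply Theorem~\ref{thm:acc}(ii) with $\epsilon=C_\delta N^{-1/2}$. It then suffices to prove the following lemma.

\begin{lemma}[Stability in the level]\label{lem:stab}
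Fix a linear problem and $\gamma\in(0,1)$. For almost every $y$ with $\B\ne\emptyset$, the endpoints of $\Csl_{\gamma\pm\epsilon}$ differ from those of $\Csl_\gamma$ by $O(\epsilon)$ as $\epsilon\downarrow0$. For the global sets, this holds for every such $y$.
\end{lemma}

\begin{proof}
Replacing $h$ by $-h$, we need only treat upper endpoints. Let $G=\{(Kx,h^\top x):x\in\X\}$, which is a polyhedron. Let
\[
\hat\mu(z)=\sup\{\mu:(b(z),\mu)\in G\}
\]
be the largest maximum likelihood value. All the sets considered contain the maximum likelihood values, since their cutoffs are nonnegative. If $(0,1)$ is a recession direction of $G$, all upper endpoints are therefore infinite. Otherwise $\varphi$ is bounded above on $\B$, and $\hat\mu$ is continuous and piecewise affine. We assume this from now on.

The projection inequalities give
\begin{equation}\label{eq:proj}
\nabla_z\lambda=2(b-a),\qquad |a-b|^2\le\lambda,\qquad \ip{a-z}{z-\theta}\le-|a-z|^2\quad(\theta\in S_\mu).
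\end{equation}
The last inequality also holds with $b$ and $S$ in place of $a$ and $S_\mu$. By \eqref{eq:proj}, $\sqrt{\lambda(\mu,\cdot)}$ is $1$-Lipschitz. The Gaussian isoperimetric inequality \cite{Borell} says that the $t$-neighborhood of a set of Gaussian measure $u$ has measure at least $\Psi(\Psi^{-1}(u)+t)$. Hence
\begin{equation}\label{eq:iso}
\sqrt{Q_{\theta,\mu}(u')}-\sqrt{Q_{\theta,\mu}(u)}\le\Psi^{-1}(u')-\Psi^{-1}(u),\qquad u<u' .
\end{equation}

\emph{The global set.} By \eqref{eq:iso}, $\sqrt{\bar q_{\gamma\pm\epsilon}}=\sqrt{\bar q_\gamma}+O(\epsilon)$. To the right of $\hat\mu(y)$, the profile at $y$ is positive, convex and piecewise quadratic, and it vanishes at $\hat\mu(y)$. Its square root therefore has slope bounded below by a positive constant on bounded intervals. The upper endpoint is thus a Lipschitz function of the square root of the cutoff.

\emph{The sliced set.} Write $U_\beta(y)=\sup\Csl_\beta(y)$. A value $\mu$ belongs to $\Csl_\beta(y)$ exactly when it has a \emph{witness}, that is, a point $\theta\in S_\mu$ with $|\theta-y|\le r$ and $\lambda(\mu,y)\le Q_{\theta,\mu}(1-\beta)$. By continuity and compactness, the supremum is attained and $U_{\gamma-\epsilon}(y)\downarrow U_\gamma(y)$. If $\hat\mu(y)=\sup\varphi(\X)$, then $U_\beta(y)$ does not depend on $\beta$, so we disregard such $y$.

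We also discard the following null sets of observations:
\begin{itemize}
\item those with $\dist(y,S)=r$ or $y\in\partial S$;
\item those near which $b$ or $\hat\mu$ is not affine;
\item those for which $(\hat\mu(y),y)$ lies on a hyperplane bounding a piece of $a$, unless that hyperplane is locally the graph of $\hat\mu$.
\end{itemize}
The last set is null because there are finitely many such hyperplanes and finitely many affine pieces of $\hat\mu$.

Let $y_0$ be a remaining observation with $\dist(y_0,S)<r$, and let $\mu_0\in\varphi(\X)$ satisfy $\mu_0\ge\hat\mu(y_0)$. We claim that there are an open ball $O\ni y_0$, a compact interval $I$ with $\mu_0$ in its interior, a vector $\zeta\ne0$ and $c>0$ with the following property. The function
\[
V_\beta(y)=\sup\bigl(\{\min I\}\cup(\Csl_\beta(y)\cap I)\bigr)
\]
satisfies
\begin{equation}\label{eq:shift}
V_{\beta+ct}(y+t\zeta)\ge V_\beta(y)
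\end{equation}
whenever $t\ge0$, both $y$ and $y+t\zeta$ lie in $O$, and $\beta$ is near $\gamma$. In words, a shift of the data compensates for a shift of the level.

\emph{Case 1: $\mu_0>\hat\mu(y_0)$.} Take $\zeta=a(\mu_0,y_0)-y_0$. At $(\mu_0,y_0)$ we have $\ip\zeta{\nabla_z\lambda}=-\lambda-|a-b|^2<0$. By continuity and \eqref{eq:proj}, two properties hold on a small product $(I\cap\varphi(\X))\times O$. First, $\sqrt\lambda$ decreases along $\zeta$ at a rate at least $c_1>0$. Second, $\ip\zeta{z-\theta}<0$ for all $\theta\in S_\mu$ with $|z-\theta|\le r$.

A witness at $y$ therefore stays within distance $r$ as $y$ moves along $\zeta$. By \eqref{eq:iso}, it is a witness at $y+t\zeta$ for level $\beta+ct$ if $c$ is small. This proves \eqref{eq:shift}.

\emph{Case 2: $\mu_0=\hat\mu(y_0)$.} By the choice of null sets, there are a ball $O'$ centered at $y_0$ and an interval $I$ containing $\hat\mu(O')$ in its interior such that $a-b$ is affine on $\{(\mu,z)\in I\times O':\mu\ge\hat\mu(z)\}$. It vanishes on the graph of $\hat\mu$. On this set, therefore,
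\[
a(\mu,z)-b(z)=(\mu-\hat\mu(z))\,e\quad\text{for a fixed vector }e\ne0 .
\]
For $\mu\in I$, define $g_\mu$ on $O'$ to equal $\lambda(\mu,z)$ when $\mu>\hat\mu(z)$, and zero otherwise. Its gradient is $-2(\mu-\hat\mu(z))_+e$. So $g_\mu$ is a nonincreasing function of $\ip ez$ alone, and it is strictly decreasing where it is positive.

If $y_0$ is interior to $S$, take $\zeta=e$. Then $b(z)=z$ near $y_0$, and \eqref{eq:proj} gives $\ip\zeta{z-\theta}<0$ for $\theta\in S_\mu$ wherever $g_\mu(z)>0$.

If $y_0\notin S$, take $\zeta=e+L(b(y_0)-y_0)$ with $L$ large. By \eqref{eq:proj} for $S$, we have $\ip\zeta{z-\theta}<0$ for $z$ near $y_0$ and all $\theta\in S$ within distance $r$ of $z$. Also $\ip e{b(y_0)-y_0}\ge0$, because $e$ points into $S$ from $b(y_0)$.

In both situations $\ip\zeta e\ge|e|^2$. Let $O$ be a small ball centered at $y_0$, of at most half the radius of $O'$, on which $\dist(\cdot,S)<r$. Let $\mu\in\Csl_\beta(y)\cap I$ have witness $\theta$, and put $y'=y+t\zeta$.

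If $g_\mu(y')=0$, then $\mu\le\hat\mu(y')\le V_{\beta+ct}(y')$. Otherwise $g_\mu>0$ along the segment from $y$ to $y'$, so $|\theta-y'|\le r$. On the slab
\[
\{z\in O':\ip ey<\ip ez<\ip e{y'}\}
\]
we then have $\lambda(\mu,y')<\lambda(\mu,z)<\lambda(\mu,y)$. The slab has $\N(\theta,I_n)$-probability at least $ct$, uniformly in $\theta$ and $\mu$. By (F2), $\theta$ is a witness at $y'$ for level $\beta+ct$. This proves \eqref{eq:shift}.

\emph{Conclusion.} Countably many of the open products $\operatorname{int}I\times O$ cover all the pairs $(\mu_0,y_0)$ considered. For each product, $V_\gamma$ is upper semicontinuous, and by \eqref{eq:shift} it is nondecreasing along $\zeta$. Monotone functions are differentiable almost everywhere. By Fubini's theorem, $V_\gamma(y+t\zeta)=V_\gamma(y)+O(|t|)$ for almost every $y\in O$. For small $\epsilon$, \eqref{eq:shift} also gives
\[
V_\gamma(y-\epsilon\zeta/c)\le V_{\gamma+\epsilon}(y)\le V_{\gamma-\epsilon}(y)\le V_\gamma(y+\epsilon\zeta/c).
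\]
Thus $V_{\gamma\pm\epsilon}(y)=V_\gamma(y)+O(\epsilon)$ outside a null set.

For $y$ outside the union of these null sets, choose a product containing $(U_\gamma(y),y)$. Then $V_\gamma(y)=U_\gamma(y)$. For small $\epsilon$ we have $U_{\gamma-\epsilon}(y)\in I$ and $V_{\gamma+\epsilon}(y)>\min I$. Hence $V_{\gamma\pm\epsilon}(y)=U_{\gamma\pm\epsilon}(y)$, which proves the lemma.
\end{proof}

\section{Proofs of Theorems \ref{thm:nonlin} and \ref{thm:design}}

We first prove uniform consistency of the estimated quantile surface. It replaces the assumption on the regressor in \cite{Source}.

\begin{lemma}\label{lem:unif}
For any $f,\varphi,\X$, run Algorithm~\ref{alg} with $W'=W$ at levels $\gamma_N\to\gamma\in(0,1)$. Then $\Delta_N:=\sup_{x\in\B}|\hat q_x-Q_x(1-\gamma)|\to0$ in probability.
\end{lemma}

\begin{proof}
Apply Step 2 of Appendix~\ref{app:acc} with lower orthants in place of sublevel sets. It shows that, uniformly over $|\theta-y|\le r$ and in probability, the number of points in $H_\theta$ tends to infinity, and the empirical distribution function of their $z$-coordinates approaches that of $\N(\theta,I_n)$. Every subsequence has a further subsequence along which this holds almost surely. We work along such a subsequence.

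For $\mu\in\varphi(\B)$ we have $\dist(z,S)\le\dist(z,S_\mu)\le|z-y|+r$. The functions $\lambda(\mu,\cdot)$ are therefore uniformly bounded and uniformly Lipschitz on every ball. By the Arzel\`a--Ascoli theorem, any sequence $x_N\in\B$ has a subsequence along which $f(x_N)\to\theta$ and $\lambda(\varphi(x_N),\cdot)\to g$ locally uniformly.

The empirical law of the assigned LLR values then converges weakly to the law of $g(\theta+\xi)$, whose quantile function is continuous. Hence $\hat q_{x_N}\to Q_{\theta,g}(1-\gamma)$. By (F1), $Q_{x_N}(1-\gamma)$ has the same limit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nonlin}}

For $\mu\in\varphi(\B)$, the distance from $y$ to $S_\mu$ is attained in $\B\cap\Phi_\mu$. It follows that $\lambda(\cdot,y)$ is lower semicontinuous on the compact set $\varphi(\B)$. For $t\ge0$, the sets
\[
\mathcal C^{(t)}=\varphi\bigl(\{x\in\B:\lambda(\varphi(x),y)\le Q_x(1-\gamma)+t\}\bigr)
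\]
are thus compact. They are nonempty, since they contain a maximum likelihood value. They decrease to $\mathcal C^{(0)}=\Csl_\gamma$ as $t\downarrow0$, and so converge to it in Hausdorff distance. Since $\hCsl\subseteq\mathcal C^{(\Delta_N)}$, Lemma~\ref{lem:unif} places $\hCsl$ in any given neighborhood of $\Csl_\gamma$ with probability tending to one.

Conversely, apply Theorem~\ref{thm:acc} at level $\gamma-N^{-1/3}$, with $\epsilon=N^{-1/3}$ and a singleton $\M$. For each fixed $x\in\B$, it gives $\PP(\hat q_x\ge Q_x(1-\gamma))\to1$. Each point of a finite net of $\Csl_\gamma$ therefore belongs to $\hCsl$ with probability tending to one.

For the global set, replace $Q_x(1-\gamma)$ by $\bar q_\gamma$ in $\mathcal C^{(t)}$. Apply the converse argument at a point $x$ that attains $\bar q_\gamma$. \qed

\subsection{Proof of Theorem \ref{thm:design}}

Take $y$ for which Lemma~\ref{lem:stab} holds, and consider upper endpoints. If $\varphi$ is constant on $\B$, the claim is trivial, so assume that it is not. Every nonempty relatively open subset of $\B$ contains a positive limiting fraction of the design points. By (F3) and \eqref{eq:unif}, $\max_kq^k\to\bar q_\gamma$ in probability. Since $T=o(M)$, the rolling windows have width tending to zero.

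\emph{Upper bound.} Every value $\mu$ accepted by a sliced construction satisfies $\lambda(\mu,y)\le Q_x(1-\gamma)+o_{\PP}(1)$ for some $x\in\B$ with $|\varphi(x)-\mu|=o_{\PP}(1)$. The error terms are uniform. By compactness and continuity, the accepted values lie in any given neighborhood of $\Csl_\gamma$ with probability tending to one. The same argument with cutoff $\bar q_\gamma$ handles the global constructions.

\emph{Lower bound.} Each optimized construction accepts every value accepted by its inverted counterpart, so we treat the inverted ones. Suppose first that the target endpoint is $\hat\mu(y)$. The maximum likelihood values form an interval. Either this interval is $\{\varphi(x_0)\}$, or it contains design values that approach $\hat\mu(y)$. These values are accepted because $q^k\ge0$.

Suppose next that the sliced endpoint $U_\gamma(y)$ exceeds $\hat\mu(y)$. By Lemma~\ref{lem:stab}, there are $\epsilon>0$ and $x\in\B$, with $\varphi(x)$ arbitrarily close to $U_\gamma(y)$, such that
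\[
0<\lambda(\varphi(x),y)\le Q_x(1-\gamma-\epsilon)<Q_x(1-\gamma).
\]
The last inequality is strict because $\nabla_z\lambda\ne0$ wherever $\lambda>0$, so the null law has no positive atoms. The strict margin persists on a relative neighborhood of $x$. With probability tending to one, that neighborhood contains a design point, and this point is accepted.

If the global endpoint exceeds $\hat\mu(y)$, convexity gives $\lambda(\mu,y)<\bar q_\gamma$ strictly between the two. The same argument then applies.

\emph{Verification of \eqref{eq:unif}.} For the shared pool, this is Lemma~\ref{lem:unif}. For independent simulations, use the Dvoretzky--Kiefer--Wolfowitz inequality and a union bound. All empirical distribution functions are within $\epsilon$ of the true ones, except with probability at most $2(M+1)e^{-2N\epsilon^2}$. If $\log M=o(N)$, the joint continuity in (F3) now gives \eqref{eq:unif}.

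\emph{Sharpness.} Take $\X=\R$, $f(x)=\varphi(x)=x$ and $\eta<\gamma$. The $q^k$ are then independent sample quantiles of $\chi^2_1$, and $\bar q_\gamma=\chi^2_{1,\gamma}<r^2$. By Cram\'er's theorem for binomial variables,
\[
\PP(q^k>\bar q_\gamma+t)=e^{-N(J(t)+o(1))},\qquad\text{where }J(t)\to0\text{ as }t\downarrow0 .
\]
Suppose that $\log M\ge cN$ along a subsequence, and choose $t>0$ with $J(t)<c$. Along that subsequence, $\max_kq^k>\bar q_\gamma+t$ with probability tending to one. Both global constructions are then inconsistent, for every $y$. \qed

\end{document}
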